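\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\nL}{\nabla_{\!\mc L}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Assoc}{Assoc}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\Im}{\IM}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

{\Large\bf
\begin{flushleft}
Majorization in de~Branges spaces. A short proof of representability
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\begin{abstract}
\noindent
Baranov and Woracek proved that a de~Branges subspace without additional real
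zeros consists exactly of those elements of the ambient space which are
majorized, along the imaginary axis, by the norm of its reproducing kernel. We
derive this from one application of the Schwarz inequality and the
Phragm\'en--Lindel\"of Principle, without any structure theory of subspaces. The
argument also gives their theorems on oblique and horizontal rays. An example
shows that their growth hypothesis for oblique rays is sharp.
\end{abstract}
\begin{flushleft}
{\small{\bf AMS Classification Numbers:} 46E20, 30D15, 46E22}
\end{flushleft}

\section{Introduction}

Much of the theory of de~Branges' Hilbert spaces of entire functions \cite{dB}
concerns those subspaces which are again de~Branges spaces. A.~Baranov and
H.~Woracek asked which of them can be described by a bound for the modulus. They
treated bounds on the real line in \cite{BW0}, and introduced the following
general notion in \cite{BW}.

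\begin{definition}
Given a de~Branges space $\mc H$, a set $D\subseteq\bb C^+\cup\bb R$ and a
function $\mf m:D\to[0,\infty)$, let $R_{\mf m}(\mc H)$ be the set of all
$F\in\mc H$ for which $|F(z)|+|F(\bar z)|$ is at most a constant multiple of
$\mf m(z)$ on $D$. Its closure in $\mc H$ is written $\mc R_{\mf m}(\mc H)$.
\end{definition}

A de~Branges subspace $\mc L$ comes with a natural majorant, the norm $\nL(z)$ of
evaluation at $z$. The main result of \cite{BW}, Theorem~4.1 there, states that
\[
 \mc L=\mc R_{\nL|_D}(\mc H),\qquad D=i[h,\infty),\ h>0,
\]
whenever $\mc L$ has the same common real zeros as $\mc H$. It follows that every
de~Branges subspace is obtained by majorization on $\bb R\cup i[0,\infty)$.

The only earlier proof known to us is the original one. For a majorized $F$, for
$U\perp\mc L$, and for an auxiliary $G$, it considers de~Branges' function
\[
 \Phi(w)=\bigg(\frac{F(z)-\frac{F(w)}{G(w)}G(z)}{z-w},\,U(z)\bigg),
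\]
whose analytic properties are quoted from the proof of \cite[Theorem~26]{dB}, and
shows that $\Phi=0$. This only places $F$ in the larger space
$\Assoc\mc L=\mc L+z\mc L$. Two more stages follow. The space
$\mc H\cap\Assoc\mc L$ is located in the chain of de~Branges subspaces, by means
of the multiplication operator and of transfer matrices \cite[Lemma~4.5]{BW}.
Then a possible extra dimension is excluded by the asymptotics of a Herglotz
function \cite[Lemma~4.4]{BW}.

We remove both stages by making two changes. We work with
$\Psi(w):=(F,U)+w\Phi(w)$, and we let $G$ vary with $w$, taking the reproducing
kernel of $\mc L$ at $w$. The Schwarz inequality then reads
\[
 |\Psi(w)|\le\Big(\|F\|+\frac{|F(w)|}{\nL(w)}\Big)
 \bigg(\int_{\bb R}\Big|\frac t{t-w}\Big|^2|U(t)|^2\,d\mu(t)\bigg)^{1/2},
\]
where $\mu$ is the measure giving the norm of $\mc H$. The first factor is bounded
by hypothesis, and the second tends to zero. So $\Psi$ vanishes, and its value at
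the origin is $(F,U)$.

The function $\Phi$ and its independence of $G$ are due to de~Branges, and its use
with the Phragm\'en--Lindel\"of Principle for this problem is due to Baranov and
Woracek. Passing to $\Psi$ amounts to looking at the $1/w$-term of a Cauchy
transform, a device which also occurs in the work on nearly invariant subspaces
in \cite{ABB} and \cite{ABBH}. No result of \cite{BW} is used below.

Section~2 fixes notation and lists the classical facts we need. Section~3 proves
the main theorem and its companion for oblique rays, and answers the question
raised in \cite[Remark~4.6]{BW}. Section~4 is a supplement. There the same
function gives the theorem on horizontal rays, without the Clark measures and weak
type estimates of \cite[Appendix~A]{BW}. The appendix contains a proof of the
special case of Kre\u{\i}n's theorem that we use. References to \cite{BW} follow
the numbering of its arXiv version.

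\section{Preliminaries}

\begin{flushleft}\textbf{I. De~Branges spaces}\end{flushleft}
\vspace*{-2mm}
Write $F^\#(z):=\overline{F(\bar z)}$. A \emph{de~Branges space} is a nonzero
Hilbert space $\mc H$ of entire functions in which point evaluations are bounded,
$F\mapsto F^\#$ is an isometry, and, for nonreal $w$, multiplication by
$\frac{z-\bar w}{z-w}$ maps $\{F\in\mc H:F(w)=0\}$ isometrically into $\mc H$. By
\cite[Theorem~23]{dB} there is an entire function $E$, with $|E^\#|<|E|$ in
$\bb C^+$, such that
\[
 \mc H=\mc H(E):=\big\{F\text{ entire}:\ F/E,\ F^\#/E\in H^2(\bb C^+)\big\}
\]
and the norm is that of $L^2(\mu)$, where $d\mu(t):=|E(t)|^{-2}dt$. Conversely,
each such $E$ defines a de~Branges space, and its reproducing kernel is
\begin{equation}\label{kernel}
 K_{\mc H}(w,z)=\frac{E(z)\overline{E(w)}-E^\#(z)E(\bar w)}{2\pi i(\bar w-z)}\,.
\end{equation}

Let $\Sub\mc H$ be the set of closed subspaces $\mc L\subseteq\mc H$ which are
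de~Branges spaces in the norm of $\mc H$. Let $\mf d_F(w)$ be the order of
vanishing of $F$ at $w$, put $\mf d_{\mc L}(w):=\min_{G\in\mc L}\mf d_G(w)$, and let
$\Sub^*\mc H:=\{\mc L\in\Sub\mc H:\mf d_{\mc L}=\mf d_{\mc H}\}$. The last axiom
gives
\begin{equation}\label{division}
 Q\in\mc L,\ w\notin\bb R,\ Q(w)=0\quad\Longrightarrow\quad
 \frac{Q(z)}{z-w}\in\mc L .
\end{equation}
In particular $\mf d_{\mc L}=0$ off the real line. Finally, set
\[
 \nL(w):=\sup\{|G(w)|:G\in\mc L,\ \|G\|\le1\}=\|K_{\mc L}(w,\cdot)\|
 =K_{\mc L}(w,w)^{1/2}.
\]
Clearly $\nL(\bar w)=\nL(w)$, and $\mc L\subseteq R_{\nL|_D}(\mc H)$ for every $D$.

\begin{flushleft}\textbf{II. Growth of analytic functions}\end{flushleft}
\vspace*{-2mm}
A meromorphic function in a half-plane is of \emph{bounded type} if it is a
quotient of two bounded analytic functions. These functions form a field, which
contains $H^2$ and all analytic functions with nonnegative imaginary part. Thus a
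quotient of two elements of $\mc H$ is of bounded type in both $\bb C^+$ and
$\bb C^-$. An entire function $f$ is of \emph{zero type for the order $\rho$} if
$\log^+|f(z)|=o(|z|^\rho)$ as $z\to\infty$. We use three classical facts.

\begin{enumerate}[$(i)$]
\item \emph{Nevanlinna's inequality} \cite[Theorems~9, 10, Problem~27]{dB}. Let
$f\not\equiv0$ be analytic on $\bb C^+\cup\bb R$ and of bounded type in $\bb C^+$.
Then $a:=\limsup_{y\to+\infty}y^{-1}\log|f(iy)|$ is finite, and
\begin{equation}\label{nevanlinna}
 \log|f(x+iy)|\le ay+\frac y\pi\int_{\bb R}\frac{\log^+|f(t)|}{(t-x)^2+y^2}\,dt
 <\infty,\qquad y>0 .
\end{equation}
\item \emph{Kre\u{\i}n's theorem} \cite[Lecture~16]{L}, in a special case. An
entire function which is of bounded type in $\bb C^+$ and $\bb C^-$, and bounded on
$i\bb R$, is of zero type for the order $1$. See the appendix for a proof.
\item \emph{The Phragm\'en--Lindel\"of Principle} \cite[Lecture~6]{L}, combined
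with Liouville's theorem. Suppose that one or two rays from a common point cut the
plane into sectors of opening at most $\pi/\rho$. An entire function of zero type
for the order $\rho$ which tends to $0$ along these rays vanishes identically.
\end{enumerate}

\section{Majorization on vertical and oblique rays}

The following statements contain Theorems~4.1 and~4.2 of \cite{BW}.

\begin{theorem}\label{vertical}
Let $\mc H$ be a de~Branges space, $\mc L\in\Sub\mc H$, and $D:=i[h,\infty)$ with
$h>0$. Then
\begin{equation}\label{claim}
 \mc L=\big\{F\in R_{\nL|_D}(\mc H):\ \mf d_F\ge\mf d_{\mc L}\big\}.
\end{equation}
In particular, $\mc L=R_{\nL|_D}(\mc H)=\mc R_{\nL|_D}(\mc H)$ if
$\mc L\in\Sub^*\mc H$.
\end{theorem}

\begin{theorem}\label{oblique}
The same conclusions hold for $D:=e^{i\pi\beta}[h,\infty)$ with $h>0$ and
$0<\beta<1$, provided that all elements of $\mc H$ are of zero type for the order
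$\rho:=(2\max\{\beta,1-\beta\})^{-1}$.
\end{theorem}

The inclusion $\subseteq$ in \eqref{claim} is trivial. The other one rests on the
next lemma.

\begin{lemma}\label{psi}
Let $\mc L\in\Sub\mc H$, let $F\in\mc H$ satisfy $\mf d_F\ge\mf d_{\mc L}$, and let
$U\in\mc H\ominus\mc L$. There is an entire function $\Psi$ with $\Psi(0)=(F,U)$
such that
\begin{equation}\label{def}
 \Psi(w)=\int_{\bb R}\frac t{t-w}\Big(F(t)-\frac{F(w)}{G(w)}G(t)\Big)
 \overline{U(t)}\,d\mu(t)
\end{equation}
for all $w\notin\bb R$ and all $G\in\mc L$ with $G(w)\ne0$. If $F/\nL$ is bounded on
a nonreal ray $e^{i\theta}[h,\infty)$, then $\Psi$ tends to $0$ along this ray.
\end{lemma}

\begin{proof}
\textit{Step 1: The integral does not depend on $G$.}
Let $G_1,G_2\in\mc L$ be normalized by $G_1(w)=G_2(w)=1$, and put $Q:=G_1-G_2$. By
\eqref{division}, the function $\frac{zQ(z)}{z-w}=Q(z)+w\frac{Q(z)}{z-w}$ lies in
$\mc L$, so it is orthogonal to $U$. Hence \eqref{def} defines $\Psi$ on
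$\bb C\setminus\bb R$.

\smallskip\noindent\textit{Step 2: $\Psi$ is entire.}
Given $w_0\in\bb C$, choose $G\in\mc L$ with $\mf d_G(w_0)=\mf d_{\mc L}(w_0)$. Then
$q:=F/G$ is analytic on a closed disc $|z-w_0|\le2\delta$, in which $G$ has no zero
except possibly $w_0$. Let $|w-w_0|<\delta$. For $|t-w_0|>2\delta$ the factor
$t/(t-w)$ is uniformly bounded, and for $|t-w_0|\le2\delta$ the integrand equals
\[
 t\,\frac{q(t)-q(w)}{t-w}\,G(t)\overline{U(t)} .
\]
In both cases the integrand is analytic in $w$ and dominated by a fixed multiple of
$(|F|+|G|)|U|\in L^1(\mu)$. So the integral is analytic for $|w-w_0|<\delta$, and
$\Psi$ extends to an entire function. Taking $w=w_0=0$ gives
$\Psi(0)=(F-q(0)G,U)=(F,U)$.

\smallskip\noindent\textit{Step 3: Decay.}
The Schwarz inequality gives
\begin{equation}\label{schwarz}
 |\Psi(w)|\le\Big(\|F\|+|F(w)|\frac{\|G\|}{|G(w)|}\Big)
 \bigg(\int_{\bb R}\Big|\frac t{t-w}\Big|^2|U(t)|^2\,d\mu(t)\bigg)^{1/2}.
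\end{equation}
Take $G:=K_{\mc L}(w,\cdot)$. Then $\|G\|/|G(w)|=1/\nL(w)$, so the first factor is
bounded on the ray. The distance from $t$ to the line through $0$ and
$w=re^{i\theta}$ is $|t\sin\theta|$, whence
\begin{equation}\label{sine}
 \Big|\frac t{t-w}\Big|\le\frac1{|\sin\theta|},\qquad t\in\bb R .
\end{equation}
By dominated convergence, the second factor tends to $0$ as $r\to\infty$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{vertical})]
Let $F$ belong to the right side of \eqref{claim}, and let $U\in\mc H\ominus\mc L$.
Since $\nL(\bar w)=\nL(w)$, Lemma~\ref{psi} gives $\Psi(iy)\to0$ as
$y\to\pm\infty$. Now fix $G\in\mc L\setminus\{0\}$. By \eqref{def},
\[
 \Psi=C_F-\frac FG\,C_G,\qquad\text{where}\quad
 C_X(w):=\int_{\bb R}\frac t{t-w}X(t)\overline{U(t)}\,d\mu(t).
\]
The imaginary part of $t/(t-w)$ has the sign of $t\Im w$. Splitting the finite
measure $X\overline U\,d\mu$ into positive measures on half-lines, we see that in
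each half-plane $C_X$ is a linear combination of functions with nonnegative
imaginary part. Thus $\Psi$ is of bounded type in $\bb C^+$ and $\bb C^-$. By
Kre\u{\i}n's theorem it is of zero type for the order $1$, and by the
Phragm\'en--Lindel\"of Principle it vanishes. Hence $(F,U)=\Psi(0)=0$. As $U$ was
arbitrary, $F\in\mc L$.
\end{proof}

For oblique rays, a routine estimate takes the place of Kre\u{\i}n's theorem.

\begin{lemma}\label{order}
If all elements of $\mc H$ are of zero type for the order $\rho>0$, then so is the
function $\Psi$ of Lemma~\ref{psi}.
\end{lemma}

\begin{proof}
Let $m(r,f)$ be the mean of $\log^+|f|$ over the circle $|z|=r$, and fix
$G\in\mc L\setminus\{0\}$. The means of $\log|G|$ are nondecreasing in $r$, so
$m(r,1/G)\le m(r,G)+O(1)$ as $r\to\infty$. Since $\log|\sin\theta|$ is integrable,
\eqref{schwarz} and \eqref{sine} give
\[
 m(r,\Psi)\le m(r,F)+m(r,1/G)+O(1)=o(r^\rho).
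\]
By Poisson's inequality, $\log^+|\Psi(w)|\le3m(2|w|,\Psi)=o(|w|^\rho)$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{oblique})]
Take $F$ and $U$ as in the previous proof. By Lemma~\ref{psi}, $\Psi$ tends to $0$
along the rays $\arg w=\pm\pi\beta$. These bound sectors of openings $2\pi\beta$
and $2\pi(1-\beta)$, both at most $\pi/\rho$. Lemma~\ref{order} and the
Phragm\'en--Lindel\"of Principle give $(F,U)=\Psi(0)=0$.
\end{proof}

Adding the real line to $D$ takes care of the condition on zeros. This is
\cite[Corollary~4.7]{BW}.

\begin{corollary}
Let $D:=\bb R\cup i[0,\infty)$. Then $\mc L=R_{\nL|_D}(\mc H)=\mc R_{\nL|_D}(\mc H)$
for every de~Branges space $\mc H$ and every $\mc L\in\Sub\mc H$.
\end{corollary}

\begin{proof}
Let $x_0\in\bb R$ and $n:=\mf d_{\mc L}(x_0)$. The unit ball of $\mc L$ is uniformly
bounded near $x_0$, so Schwarz's lemma gives $\nL(x)=O(|x-x_0|^n)$ as $x\to x_0$.
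Hence every $F\in R_{\nL|_D}(\mc H)$ satisfies $\mf d_F\ge\mf d_{\mc L}$, and
Theorem~\ref{vertical} applies.
\end{proof}

In \cite[Remark~4.6]{BW} it is asked whether the growth hypothesis in
Theorem~\ref{oblique} can be dropped. It cannot even be relaxed to finite type.

\begin{example}
Let $0<\beta<\frac12$ and $\alpha:=2-2\beta=1/\rho$. The Mittag-Leffler function
$M(z):=\sum_{n\ge0}z^n/\Gamma(1+\alpha n)$ is of order $\rho$ and type $1$, and it is
bounded for $\frac{\alpha\pi}2\le|\arg z|\le\pi$, see \cite[\S18.1]{E}. So
$F(z):=M(-z)$ is nonconstant, equal to $F^\#$, and bounded on
$D:=e^{i\pi\beta}[h,\infty)$. For $c>0$ put
\[
 E(z):=\prod_{n\ge1}\Big(1-\frac{icz}{n^\alpha}\Big).
\]
Then $|E^\#|<|E|$ in $\bb C^+$, and $E$ is of finite type for the order $\rho$. By
\eqref{kernel}, so are all elements of $\mc H:=\mc H(E)$. In the closed upper
half-plane every factor has modulus at least $1$, and at least $\sqrt2$ if
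$n\le(c|z|)^\rho$. For large $c$, therefore, $1/E$ and $F/E$ are
$O(e^{-|z|^\rho})$ there, and $1,F\in\mc H$. The constants form a space
$\mc L\in\Sub^*\mc H$ for which $\nL$ is constant. Thus
$F\in R_{\nL|_D}(\mc H)\setminus\mc L$.
\end{example}

\section{Majorization on horizontal rays}

For $\mc L=\mc H(E_1)$, the paper \cite{BW} also uses the majorant
$\mf m_{E_1}(z):=|E_1(z)|/|z+i|$. The next result is \cite[Theorem~5.9]{BW}.

\begin{theorem}
Let $\mc H$ be a de~Branges space whose elements are all of zero type for the order
$\frac12$, and let $\mc L=\mc H(E_1)\in\Sub^*\mc H$. If $D:=iy_0+[h,\infty)$ with
$y_0\ge0$ and $h\in\bb R$, then $\mc L=\mc R_{\mf m_{E_1}|_D}(\mc H)$.
\end{theorem}

\begin{proof}
By \eqref{kernel} for $E_1$, the kernels $K_{\mc L}(w,\cdot)$, $w\notin\bb R$, belong
to $R_{\mf m_{E_1}|_D}(\mc H)$. They span a dense subspace of $\mc L$, which gives
one inclusion. For the other, let $F\in R_{\mf m_{E_1}|_D}(\mc H)\setminus\{0\}$ and
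$U\in\mc H\ominus\mc L$. We show that $(F,U)=0$.

\smallskip\noindent\textit{Step 1: Reduction to $y_0>0$.}
Put $G:=K_{\mc L}(i,\cdot)$. By \eqref{kernel},
\[
 2\pi|G|\ge\big(|E_1(i)|-|E_1(-i)|\big)\,\mf m_{E_1}\quad\text{on }\bb C^+\cup\bb R,
\]
and on $\bb R$ we have $\mf d_{E_1}\le\mf d_{\mc L}\le\mf d_F$. Hence $q:=F/G$ is
analytic on $\bb C^+\cup\bb R$ and bounded on $D$. If $y_0=0$, then
\eqref{nevanlinna} shows that $q$ is also bounded on $i+[h,\infty)$. Indeed, for
$x\ge h$ and $y=1$, the integral over $t\ge h$ is bounded, and the integral over
$t<h$ is largest at $x=h$. So we may assume that $|q|\le C$ on $D$ and $y_0>0$.

\smallskip\noindent\textit{Step 2: $\Psi$ is constant.}
With the finite measure $d\nu:=(|F|+C|G|)|U|\,d\mu$, formula \eqref{def} gives
\[
 |\Psi(x+iy_0)|\le J(x):=\int_{\bb R}\frac{|t|}{|t-x-iy_0|}\,d\nu(t),\qquad x\ge h .
\]
By \eqref{sine} the integrand is at most $|x+iy_0|/y_0$, so $J(x)=o(x)$ by dominated
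convergence. The entire function $(\Psi(w)-\Psi(0))/w$ thus tends to $0$ along $D$.
By Lemma~\ref{order} and the Phragm\'en--Lindel\"of Principle it vanishes. Hence
$|(F,U)|\le J(x)$ for all $x\ge h$.

\smallskip\noindent\textit{Step 3: Averaging.}
For large $k\in\bb N$ put $r:=8^k$ and $I_k:=[r/2,4r)$. Consider the mean of
$|t|/|t-x-iy_0|$ over $x\in[r,2r]$. For $t\notin I_k$ it is at most $2$, and for
fixed $t$ it tends to $0$ as $k\to\infty$. For $t\in I_k$ it is at most
$4\int_{-3r}^{3r}|s-iy_0|^{-1}ds=O(k)$. Therefore
\[
 |(F,U)|\le\frac1r\int_r^{2r}J(x)\,dx\le o(1)+O(k)\,\nu(I_k).
\]
The intervals $I_k$ are disjoint, so $\sum_k\nu(I_k)<\infty$ and
$\liminf_k k\,\nu(I_k)=0$. It follows that $(F,U)=0$.
\end{proof}

\appendix
\section*{Appendix. A special case of Kre\u{\i}n's theorem}

For completeness we give the standard deduction of fact $(ii)$ of Section~2 from
fact $(i)$. Let $f\not\equiv0$ be entire, of bounded type in both half-planes, and
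bounded on $i\bb R$. Then \eqref{nevanlinna} holds for $f$ and $f^\#$ with $a\le0$,
so
\[
 \log^+|f(x+iy)|\le\frac1\pi\int_{\bb R}\frac{|y|\log^+|f(t)|}{(t-x)^2+y^2}\,dt,
 \qquad y\ne0 .
\]
For $0<|y|\le r$, the integral $\int_{-r}^r|y|\,((t-x)^2+y^2)^{-1}dx$ is always at
most $\pi$, and it is at most $8r^2/t^2$ if $|t|\ge2r$. Hence it is at most
$5\pi r^2/(r^2+t^2)$, and
\[
 \int_{-r}^r\!\int_{-r}^r\log^+|f(x+iy)|\,dx\,dy
 \le10r^3\int_{\bb R}\frac{\log^+|f(t)|}{r^2+t^2}\,dt=o(r^3).
\]
If $|w|=r/2$, the square contains the disc of radius $r/2$ about $w$. The sub-mean
value inequality on this disc gives $\log^+|f(w)|=o(|w|)$. \qed

\begin{thebibliography}{ABBH}
\bibitem[ABB]{ABB} \textsc{E.~Abakumov, A.~Baranov, Yu.~Belov}:
\textit{Krein-type theorems and ordered structure for Cauchy--de~Branges spaces,}
arXiv:1802.03385.

\bibitem[ABBH]{ABBH} \textsc{A.~Aleman, A.~Baranov, Yu.~Belov, H.~Hedenmalm}:
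\textit{Backward shift and nearly invariant subspaces of Fock-type spaces,}
arXiv:2007.06107.

\bibitem[BW1]{BW0} \textsc{A.~Baranov, H.~Woracek}:
\textit{Subspaces of de~Branges spaces generated by majorants,}
Canad. J. Math. 61 (2009), 503--517.

\bibitem[BW2]{BW} \textsc{A.~Baranov, H.~Woracek}:
\textit{Majorization in de~Branges spaces I. Representability of subspaces,}
arXiv:0906.2939.

\bibitem[dB]{dB} \textsc{L.~de~Branges}:
\textit{Hilbert spaces of entire functions,} Prentice-Hall, 1968.

\bibitem[E]{E} \textsc{A.~Erd\'elyi, W.~Magnus, F.~Oberhettinger, F.\,G.~Tricomi}:
\textit{Higher transcendental functions, Vol.~III,} McGraw-Hill, 1955.

\bibitem[L]{L} \textsc{B.\,Ya.~Levin}:
\textit{Lectures on entire functions,} Transl. Math. Monogr. 150, Amer. Math. Soc.,
1996.
\end{thebibliography}

\end{document}
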